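\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\setlist[enumerate]{label=\textup{(\arabic*)},nosep}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Detection by $RO(G)$-graded homotopy groups]{On the Detection of Equivalences by $RO(G)$-graded Homotopy Groups}
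\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that representation spheres generate the $p$-complete genuine $G$-equivariant stable category when $G$ is a finite $p$-group or, more generally, a $p$-toral compact Lie group. A map of $RO(G)$-graded cohomology theories that is an isomorphism on a point is therefore a $p$-adic equivalence. For a finite $p$-group, the powers of a single representation sphere suffice, and we determine the representations with this property. We classify the groups for which detection holds among all finite groups at every prime, and among all compact Lie groups at the prime $2$. For every finite group, we characterize the spectra whose $RO(G)$-graded homotopy groups vanish.

As applications, for a $p$-power torsion ring spectrum over a finite $p$-group, we obtain universal coefficient and K\"unneth spectral sequences over an ordinary graded ring. We also show that Anderson self-duality of the spectrum is equivalent to the existence of a perfect multiplication pairing on that ring.
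\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Detection theorems and classifications}

A map of cohomology theories is an isomorphism on finite complexes as soon as it is an isomorphism on a point. The usual equivariant form of this principle tests every orbit $G/H$. On the other hand, much of the computational literature concerns the value on the single orbit $G/G$, graded by virtual representations:
\[
\pi_\alpha^G X=[S^\alpha,X]^G,\qquad \alpha\in RO(G).
\]
Throughout this paper, $\pi_\star^GX$ denotes this graded abelian group, and not a Mackey functor.

Kong, Krause, Liu, Shi, and Xu \cite{KKLSX} recently classified the finite groups for which $H\underline\Z$ and $H\underline\F_2$ are Anderson self-dual. They and Hogle, May, and Zou \cite{HMZ} deduce strong properties of the ring $\pi_\star^GH\underline\F_2$ from this duality. To reason in the opposite direction, from the coefficient ring to the spectrum, one must know how much $\pi_\star^G$ remembers.

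For $G=C_2$, it detects equivalences. For general groups it does not, as is often pointed out \cite{GI,Hua}; the failure occurs already for $C_3$. We ask what happens one prime at a time. Write $X/p$ for the cofiber of multiplication by $p$ on $X$.

\begin{quest}\label{q:main}\leavevmode
\begin{enumerate}
\item For which $G$ and $p$ does $\pi_\star^G(X/p)=0$ imply $X/p\simeq0$ for every $G$-spectrum $X$?
\item Which representations are needed for this implication?
\item When it fails, which $G$-spectra are invisible to $\pi_\star^G$?
\end{enumerate}
\end{quest}

\begin{df}
A compact Lie group $G$ is \emph{$p$-cellular} if the implication in Question~\ref{q:main}(1) holds. It is \emph{cellular} if $\pi_\star^GX=0$ always implies $X\simeq0$.
\end{df}

Recall that $G$ is \emph{$p$-toral} if its identity component is a torus and its group of components is a $p$-group. Finite $p$-groups are $p$-toral, and $O(2)$ and $\mathrm{Pin}(2)$ are $2$-toral.

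\begin{thmx}[Generation by representation spheres]\label{thm:A}
Every $p$-toral group $G$ is $p$-cellular. More precisely, let $V$ be a representation of $G$, and let $H$ be the pointwise stabilizer of a linear subspace of $V$. Then
\[
(G/H_+)/p\ \in\ \thick\bigl(S^{nV}/p\mid n\geq0\bigr).
\]
\end{thmx}

Applying the theorem to a cofiber gives the comparison principle.

\begin{cor}
Let $G$ be $p$-toral. A map of $G$-spectra inducing an isomorphism on the $RO(G)$-graded cohomology of a point becomes an equivalence after $p$-completion.
\end{cor}

No connectivity or finiteness assumption is made on the spectra. For finite $p$-groups, a grading of rank two is enough. Call a representation $V$ of a finite group \emph{separating} if $V^K\neq V^H$ whenever $H<K$. The regular representation $\rho=\rho_G$ is separating.

\begin{thmx}[Detection by one representation]\label{thm:B}
Let $G$ be a group of order $p^\ell$, and let $V$ be a representation of $G$. The following are equivalent.
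\begin{enumerate}
\item $X/p\simeq0$ whenever $\pi^G_{m+nV}(X/p)=0$ for all $m,n\in\Z$.
\item $V$ is separating.
\end{enumerate}
For $V=\rho$, it suffices in \textup{(1)} to let $n$ range over a certain set of at most $2^\ell$ integers, which depends only on $G$.
\end{thmx}

For an arbitrary finite group, vanishing of the top-level homotopy groups can be tested on each isotropy stratum separately. Write $W_GH=N_G(H)/H$, and let $\Phi^H$ denote geometric fixed points.

\begin{thmx}[The kernel of $\pi_\star^G$]\label{thm:C}
Let $G$ be a finite group, $V$ a separating representation, and $X$ a $G$-spectrum.
\begin{enumerate}
\item The groups $\pi^G_{m+nV}X$ vanish for all $m,n\in\Z$ if and only if
\[
\bigl(\Phi^H\Sigma^{nV}X\bigr)_{hW_GH}\simeq0
\qquad\text{for all }n\in\Z\text{ and }H\leq G.
\]
In particular, $\pi_\star^GX=0$ if and only if $(\Phi^H\Sigma^\alpha X)_{hW_GH}\simeq0$ for all $\alpha\in RO(G)$ and $H\leq G$.
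\item If the groups $\pi^G_{m+nV}X$ all vanish and $W_GH$ is a $p$-group, then $\Phi^HX/p\simeq0$.
\item $X/p\simeq0$ if and only if $\pi^H_{m+n\rho_H}(X/p)=0$ for all $m,n\in\Z$ and all $H\leq G$ with $|W_GH|$ prime to $p$.
\end{enumerate}
\end{thmx}

\begin{thmx}[Group classifications]\label{thm:D}\leavevmode
\begin{enumerate}
\item A finite group $G$ is $p$-cellular if and only if it has a normal Sylow $p$-subgroup $P$ and $G/P$ is an elementary abelian $2$-group, possibly trivial.
\item A compact Lie group is $2$-cellular if and only if it is $2$-toral.
\item A finite group is cellular if and only if it is an elementary abelian $2$-group.
\end{enumerate}
\end{thmx}

Part (3) is elementary and is included for comparison. For a $p$-group, the familiar failure of detection takes place entirely away from $p$.

\subsection{Universal coefficients and Anderson duality}

Lewis and Mandell \cite{LM} constructed equivariant universal coefficient and K\"unneth spectral sequences using homological algebra in graded Mackey functors. For $p$-groups and $p$-power torsion rings, modules over an ordinary graded ring suffice.

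\begin{thmx}[Universal coefficients and coefficient-ring duality]\label{thm:E}
Let $G$ be a finite $p$-group, and let $R$ be an $\mathbb E_1$-ring in $G$-spectra such that $p$ is nilpotent in $\pi_0^GR$. Write $M_\star=\pi_\star^GM$.
\begin{enumerate}
\item For $R$-modules $M$ and $N$ on the appropriate sides, there are spectral sequences
\[
\operatorname{Tor}^{R_\star}(N_\star,M_\star)\Longrightarrow(N\wedge_RM)_\star,
\qquad
\operatorname{Ext}_{R_\star}(M_\star,N_\star)\Longrightarrow F_R(M,N)_\star .
\]
The first converges strongly and the second conditionally.
\item An $R$-module $M$ is a wedge of modules $\Sigma^\alpha R$ if and only if $M_\star$ is a free graded $R_\star$-module.
\item Let $\beta\in RO(G)$. There is an equivalence of left $R$-modules
\[
\Sigma^\beta I^G_\Z(R)\simeq R
\]
if and only if there is a homomorphism $\epsilon\colon R_{\beta-1}\to\Q/\Z$ for which the maps
\begin{equation}\label{eq:pairing}
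R_\gamma\longrightarrow\Hom(R_{\beta-1-\gamma},\Q/\Z),
\qquad y\longmapsto\bigl(x\mapsto\epsilon(xy)\bigr),
\end{equation}
are isomorphisms for all $\gamma\in RO(G)$. It suffices to test $\gamma\in\Z+\Z\rho$.
\end{enumerate}
Parts \textup{(1)} and \textup{(2)} also hold with $\Z+\Z\rho$ in place of $RO(G)$.
\end{thmx}

For $R=H\underline\F_2$, the perfect pairings are deduced from Anderson self-duality in \cite[Theorem~E]{KKLSX}. Part (3) supplies the converse over $p$-groups, for every ring spectrum as above.

There is also a categorical form of Theorem~\ref{thm:B}. We call an object $X$ \emph{$p$-power torsion} if $X[1/p]\simeq0$.

\begin{cor}\label{cor:morita}
Let $G$ be a finite $p$-group, and let $\mathcal A$ be the full spectral subcategory of $G$-spectra on the spheres $S^{n\rho}$, $n\in\Z$.
\begin{enumerate}
\item The $p$-power torsion $G$-spectra are equivalent to the $p$-power torsion right $\mathcal A$-modules.
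\item A thick subcategory of compact $p$-power torsion $G$-spectra is a tensor ideal if and only if it is closed under $\Sigma^\rho$.
\end{enumerate}
\end{cor}

\subsection{Outline of paper}

Section~\ref{sec:prelim} discusses earlier work and states the results we quote. In Section~\ref{sec:complexes}, we use James periodicity and obstruction theory to build finite complexes from representation spheres, removing one layer of isotropy at each step. This construction works for every compact Lie group. Section~\ref{sec:free} uses the nilpotence theorem to recover a free orbit from any rationally nontrivial finite free complex. Section~\ref{sec:generation} combines these results to prove Theorems~\ref{thm:A} and~\ref{thm:B}. We prove Theorems~\ref{thm:C} and~\ref{thm:D} in Section~\ref{sec:classification}, and the applications in Section~\ref{sec:applications}.

\subsection{Further questions}

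Theorem~\ref{thm:D} leaves one case of Question~\ref{q:main}(1) open.

\begin{quest}
For an odd prime $p$, which compact Lie groups of positive dimension are $p$-cellular?
\end{quest}

The degrees in Theorem~\ref{thm:B} come from orders of spherical fibrations, and we have not tried to optimize them.

\begin{quest}
What is the least number of representation spheres that generate the $p$-complete category for a given $p$-group?
\end{quest}

Finally, Theorem~\ref{thm:E} is a criterion for duality. It does not compute the chromatic Anderson duals asked for in \cite{KKLSX}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Earlier work}

For $C_2$, detection follows from the cofiber sequence $C_{2+}\to S^0\to S^\sigma$. For $C_p$ and a faithful rotation representation $\lambda$, the spectrum $S(\lambda)_+$ is the cofiber of $g-1$ on $C_{p+}$, where $g$ is a generator. This self-map is nilpotent modulo $p$, so $C_p$ is $p$-cellular. The same observation handles abelian $p$-groups. It does not lead to an induction for nonabelian groups, because a character of a subgroup need not extend to $G$.

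The closest precedent is the work of G\'omez and Miller \cite{GM}. They identify the Balmer spectrum of the derived category of permutation modules with the projective spectrum of a bigraded ring, twisted by the (doubled) regular representation. The view of $S^\rho$ as an ample object is theirs. Their theorem classifies tensor ideals of modules over a constant Eilenberg--Mac Lane spectrum. Theorem~\ref{thm:B} is a generation statement over the sphere.

The complexes in Section~\ref{sec:complexes} are modeled on generalized Moore spectra \cite{HS}. Equivariant forms of James periodicity were studied by Balderrama \cite{Bal}. Periodic self-maps in representation degrees were studied by Behrens and Carlisle \cite{BC}, and Burklund, Hausmann, Levy, and Meier \cite{BHLM} prove a general periodicity theorem for finite groups. We need only a simple kind of self-map, which we construct directly, integrally, and for compact Lie groups. Lemma~\ref{lem:MU} is a variant of the unipotence arguments in \cite{HL,MNN}. The passage from generation to spectral sequences follows Dugger and Isaksen \cite{DI}.

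\subsection{Conventions and quoted results}

Groups are compact Lie groups, subgroups are closed, and representations are finite-dimensional and orthogonal. We write $|V|$ for the dimension of $V$ and $\Sp^G$ for the category of genuine $G$-spectra. We omit $\Sigma^\infty$ from the notation. A based $W$-CW complex is \emph{free} if $W$ acts freely away from the base point. The mapping spectrum in $\Fun(BW,\Sp)$ is denoted $\map_W$.

Multiplication by $p^2$ is null on $X/p$. Hence $(X/p)/p\simeq0$ implies $X/p\simeq0$. We use the following results.

\begin{itemize}
\item \emph{The nilpotence theorem} \cite{DHS}. If $B$ is a ring spectrum with $MU\wedge B\simeq0$, then $B\simeq0$.
\item \emph{The thick subcategory theorem} \cite{HS}, through the following consequence. If $F$ is a finite spectrum with $H_*(F;\Q)\neq0$, then $F\wedge M\simeq0$ implies $M\simeq0$.
\item \emph{Finite localization} \cite{Nee}. Let $C$ be a compact object of a compactly generated stable category. The localization $L$ away from $C$ preserves colimits, and a compact object $F$ satisfies $LF\simeq0$ exactly when $F\in\thick(C)$.
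\item \emph{Finiteness of $J$} \cite{Ati}. Some positive multiple of any vector bundle over a finite complex is stably fiber homotopy trivial.
\item \emph{Equivariant triangulation} \cite{Ill}. A compact smooth $G$-manifold has a finite $G$-CW structure in which the boundary is a subcomplex.
\end{itemize}

We also record a fact about Weyl groups. Subgroups of $p$-toral groups need not be $p$-toral, so it requires an argument.

\begin{lem}\label{lem:weyl}
If $G$ is $p$-toral and $H\leq G$, then $W_GH$ is $p$-toral.
\end{lem}

\begin{proof}
Let $T$ be the identity component of $G$. The subgroup
\[
A=(N_G(H)\cap T)/(H\cap T)
\]
is normal in $W_GH$ and has $p$-power index. An element $t\in T$ normalizes $H$ exactly when $[t,h]\in H\cap T$ for all $h\in H$. Thus $A$ is the fixed subgroup of the finite $p$-group $P=H/(H\cap T)$ acting on the torus $T'=T/(H\cap T)$.

The norm homomorphism $T'\to A$ has connected image, and its restriction to $A$ is the $|P|$th power map. Therefore $\pi_0A$ is a $p$-group. Since $A$ is abelian, the result follows.
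\end{proof}

\section{Removing isotropy with representation spheres}\label{sec:complexes}

\subsection{James periodicity}

\begin{lem}\label{lem:james}
Let $U$ be a representation of a compact Lie group $W$, and let $Y$ be a finite free based $W$-CW complex. There is an integer $n_0\geq1$ such that, for every positive multiple $n$ of $n_0$ and all sufficiently large $c$, there is a $W$-map
\[
\Sigma^{c+n|U|}Y\longrightarrow\Sigma^cS^{nU}\wedge Y
\]
which is an underlying homotopy equivalence.
\end{lem}

\begin{proof}
Write $EW$ as an increasing union of Stiefel manifolds $E_1\subset E_2\subset\cdots$, chosen so that each inclusion is nonequivariantly null-homotopic. Since $Y$ is free, the projection $EW_+\wedge Y\to Y$ has an equivariant section up to homotopy. By compactness, this section factors through a map $s\colon Y\to E_{j+}\wedge Y$.

Choose $n_0$ so that $n_0$ times the vector bundle $E_{j+1}\times_WU$ over $E_{j+1}/W$ is stably fiber homotopy trivial. For $n$ and $c$ as in the statement, a trivialization gives a $W$-map
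\[
\theta\colon (E_{j+1})_+\wedge S^{c+n|U|}\longrightarrow\Sigma^cS^{nU}
\]
which restricts to a homotopy equivalence at each point of $E_{j+1}$. Take the composite of the suspension of $s$ with $\theta\wedge Y$. The restriction of $\theta$ to $E_j$ is nonequivariantly homotopic to a map independent of the $E_j$ coordinate. The composite is therefore homotopic to the smash product of $\mathrm{id}_Y$ with an equivalence of spheres.
\end{proof}

\subsection{The construction}

Fix a compact Lie group $G$ and a representation $V$. Let $\cI$ be the set of pointwise stabilizers of linear subspaces of $V$. It contains $G$ and all isotropy groups of all multiples of $V$, and it is closed under conjugation and intersection. Its members are the isotropy groups of $V^{\oplus|V|}$, so they form finitely many conjugacy classes.

Each $H\in\cI$ is the pointwise stabilizer of $V^H$. Hence
\begin{equation}\label{eq:strict}
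|V^K|<|V^H|\qquad\text{whenever }H\in\cI\text{ and }H<K.
\end{equation}
Let $d_0<d_1<\cdots<d_\ell$ be the values of $|V^H|$ on $\cI$, and put
\[
\cI_i=\{H\in\cI\mid |V^H|\geq d_i\}.
\]
An \emph{$\cI_i$-complex} is a finite based $G$-CW complex whose isotropy groups away from the base point lie in $\cI_i$.

Let $Z$ be an $\cI_i$-complex, and let $H\in\cI$ satisfy $|V^H|=d_i$. By \eqref{eq:strict}, every point of $Z^H$ other than the base point has isotropy exactly $H$. Thus $Z^H$ is a finite free based $W_GH$-CW complex, and $Z$ has a subcomplex
\begin{equation}\label{eq:top}
A_i(Z)=\bigvee_{(H)}G/H_+\wedge_{W_GH}Z^H .
\end{equation}
The wedge runs over the conjugacy classes in $\cI$ with $|V^H|=d_i$. The quotient $Z/A_i(Z)$ is an $\cI_{i+1}$-complex, where $\cI_{\ell+1}=\varnothing$.

\begin{prop}\label{prop:Z}
There are $\cI_i$-complexes $Z_i$, for $0\leq i\leq\ell$, and positive integers $n_0,\dots,n_{\ell-1}$ with the following properties.
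\begin{enumerate}
\item $Z_i$ lies in the thick subcategory generated by the spheres $S^{nV}$ with $n=\sum_{j\in J}n_j$ and $J\subseteq\{0,\dots,i-1\}$.
\item $\widetilde H_*(Z_i^K;\Q)\neq0$ for every $K\in\cI_i$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $Z_0=S^0$. Suppose that $Z=Z_i$ has been constructed and $i<\ell$. Put $d=d_i$, and let $b$ be the largest dimension of an equivariant cell of $Z$.

Apply Lemma~\ref{lem:james} to the pairs $(V^H,Z^H)$, for the finitely many classes $(H)$ in \eqref{eq:top}. Choose $n>b$, and then $c\geq1$, which work for all of them. Put
\[
T=\Sigma^cS^{nV}\wedge Z.
\]
The lemma gives $W_GH$-maps $\Sigma^{c+nd}Z^H\to T^H$ that are homotopy equivalences. Together they define a $G$-map
\[
\Sigma^{c+nd}A_i(Z)\longrightarrow T.
\]

Every remaining cell of $\Sigma^{c+nd}Z$ has the form $G/K\times D^m$, with $|V^K|\geq d+1$ and $m\leq c+nd+b$. The obstruction to extending over this cell lies in $\pi_{m-1}(T^K)$. The space
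\[
T^K=\Sigma^{c+n|V^K|}Z^K
\]
is $(c+nd+n-1)$-connected, so the obstruction vanishes. We obtain a $G$-map
\[
v\colon\Sigma^{c+nd}Z\longrightarrow T
\]
which is a homotopy equivalence on $H$-fixed points for each $H$ in \eqref{eq:top}.

For $K\in\cI_i$, the isotropy groups of the compact smooth $G$-manifold $G/K\times D(nV)$ lie in $\cI_i$. Thus $G/K_+\wedge S^{nV}$ is an $\cI_i$-complex. By induction over the cells of $Z$ and cellular approximation, $T$ is $G$-homotopy equivalent to an $\cI_i$-complex. The mapping cone of $v$ is then $G$-homotopy equivalent to an $\cI_i$-complex $C$.

For each $H$ in \eqref{eq:top}, the free based complex $C^H$ is contractible, hence $W_GH$-contractible. It follows that $A_i(C)$ is $G$-contractible. Define
\[
Z_{i+1}=C/A_i(C)\simeq C,\qquad n_i=n.
\]
This is an $\cI_{i+1}$-complex, and it satisfies (1).

Finally, let $K\in\cI_{i+1}$. Then $Z_{i+1}^K$ is the cofiber of a map
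\[
\Sigma^{c+nd}Z^K\longrightarrow\Sigma^{c+n|V^K|}Z^K.
\]
The reduced rational homology of $Z^K$ is nonzero and $|V^K|>d$. The source and target therefore have their lowest nonzero rational homology in different degrees. This proves (2).
\end{proof}

\section{Free complexes for \texorpdfstring{$p$}{p}-toral groups}\label{sec:free}

We have little control over the free complexes $Z_i^H$ beyond their rational homology. This section shows that no more is needed.

\begin{lem}\label{lem:MU}
Let $W$ be $p$-toral, and let $M\in\Fun(BW,\operatorname{Mod}_{MU})$ be annihilated by a power of $p$. If $M^{hW}\simeq0$, then $M\simeq0$.
\end{lem}

\begin{proof}
If $W$ is nontrivial, it has a $p$-toral normal subgroup $N$ with $W/N$ isomorphic to $S^1$ or $C_p$. We have $M^{hW}\simeq(M^{hN})^{h(W/N)}$, and $M^{hN}$ is annihilated by the same power of $p$ as $M$. By induction on the dimension and the number of components, we may assume that $W$ is $S^1$ or $C_p$.

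Let $\lambda$ be the standard complex character of $W$. The Thom isomorphism gives
\[
\map_W(S^\lambda,M)\simeq\Sigma^{-2}M^{hW}\simeq0.
\]
The cofiber sequence $S(\lambda)_+\to S^0\to S^\lambda$ now shows that $\map_W(S(\lambda)_+,M)\simeq0$.

For $W=S^1$, this spectrum is $M$. For $W=C_p$, it is the fiber of $g-1\colon M\to M$, where $g$ is a generator. Thus $g-1$ is injective on $\pi_*M$. On the subgroup of elements killed by $p$, we also have $(g-1)^p=0$. This subgroup is therefore zero, and so $\pi_*M=0$.
\end{proof}

\begin{prop}\label{prop:free}
Let $W$ be $p$-toral, and let $Y$ be a finite free based $W$-CW complex with $\widetilde H_*(Y;\Q)\neq0$. Then
\[
W_+/p\in\thick(Y/p)
\]
in $\Fun(BW,\Sp)$.
\end{prop}

\begin{proof}
The objects $Y/p$ and $F=W_+/p$ are compact. Let $L$ be the finite localization away from $Y/p$. We must show that $LF\simeq0$, or equivalently that the ring spectrum
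\[
B=\map_W(LF,LF)\simeq\map_W(F,LF)
\]
is zero. The right side is the underlying spectrum of $\Sigma^{-1}LF/p$. By the nilpotence theorem, it suffices to prove that
\[
M=MU\wedge LF
\]
is zero.

Since $L$ preserves colimits, $M$ is local. Writing $D$ for the Spanier--Whitehead dual, we obtain
\[
\bigl(D(Y/p)\wedge M\bigr)^{hW}\simeq\map_W(Y/p,M)\simeq0.
\]
Lemma~\ref{lem:MU} gives $D(Y/p)\wedge M\simeq0$. Thus $p$ acts invertibly on $DY\wedge M$. But $p^2$ annihilates $F$, and hence $M$, so $DY\wedge M\simeq0$. The spectrum $DY$ is finite and has nonzero rational homology. The thick subcategory theorem gives $M\simeq0$.
\end{proof}

\section{The generation theorems}\label{sec:generation}

\subsection{Proof of Theorem~\ref{thm:A}}

Let $G$ be $p$-toral, and use the notation of Section~\ref{sec:complexes}. Let $\mathcal C$ be the thick subcategory of $\Sp^G$ generated by $Z_0/p,\dots,Z_\ell/p$. By Proposition~\ref{prop:Z}(1), it is contained in $\thick(S^{nV}/p\mid n\geq0)$. We prove by descending induction on $i$ that $(G/H_+)/p\in\mathcal C$ for all $H\in\cI_i$. The case $i=\ell+1$ is empty.

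Assume the assertion for $i+1$. Since $Z_i/A_i(Z_i)$ is an $\cI_{i+1}$-complex, its reduction modulo $p$ lies in $\mathcal C$. Hence $A_i(Z_i)/p\in\mathcal C$.

Let $H\in\cI$ satisfy $|V^H|=d_i$, and put $W=W_GH$. The action of $W$ on $G/H$ by $G$-maps defines a colimit-preserving functor
\[
F_H\colon\Fun(BW,\Sp)\longrightarrow\Sp^G,
\qquad M\longmapsto(G/H_+\wedge M)_{hW}.
\]
It sends a free based $W$-CW complex $Y$ to $G/H_+\wedge_WY$. By \eqref{eq:top}, the spectrum $F_H(Z_i^H/p)$ is a summand of $A_i(Z_i)/p$, so it lies in $\mathcal C$.

The group $W$ is $p$-toral by Lemma~\ref{lem:weyl}, and $Z_i^H$ has nonzero reduced rational homology by Proposition~\ref{prop:Z}(2). Proposition~\ref{prop:free} shows that the thick subcategory $F_H^{-1}(\mathcal C)$ contains $W_+/p$. Therefore $(G/H_+)/p\in\mathcal C$. This completes the induction.

Now suppose that $\pi_\star^G(X/p)=0$. The Moore spectrum is self-dual up to suspension, so there are no nonzero maps from any suspension of $S^{nV}/p$ to $X$, for any $V$. Every closed subgroup $H$ is an isotropy group of some representation \cite[Theorem~0.5.2]{Bre}. Consequently, there are no nonzero maps from any suspension of $(G/H_+)/p$ to $X$. Thus $\pi_*^H(X/p)=0$ for every $H$, and $X/p\simeq0$. \qed

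\subsection{Proof of Theorem~\ref{thm:B}}

If $V$ is separating, every subgroup $H$ is the pointwise stabilizer of $V^H$. Theorem~\ref{thm:A} then gives (1). For $V=\rho$, the numbers $d_i$ are $1,p,\dots,p^\ell$. The proof above uses only the spheres in Proposition~\ref{prop:Z}(1), and there are at most $2^\ell$ of these.

Suppose that $V$ is not separating. Choose $H<K$ with $V^H=V^K$. Since $K$ is a $p$-group, we may shrink $K$ so that $H$ is normal in $K$ of index $p$. Restriction to $K$ followed by $H$-geometric fixed points gives a colimit-preserving symmetric monoidal functor
\[
\Psi\colon\Sp^G\longrightarrow\Sp^{K/H}.
\]
It sends $S^{nV}$ to the sphere of dimension $n|V^H|$ with trivial action, for every $n\in\Z$. Let $\Psi_*$ be its right adjoint.

There is a $K/H$-Mackey functor with value $0$ at the fixed orbit and the trivial module $\F_p$ at the free orbit. Let $E$ be its Eilenberg--Mac Lane spectrum, and put $X=\Psi_*E$. Then
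\[
\pi^G_{m+nV}X\cong\pi^{K/H}_{m+n|V^H|}E=0
\]
for all $m$ and $n$. On the other hand, $\Psi(G/H_+)=(W_GH)_+$, and $W_GH$ is a nonempty free $K/H$-set. Hence $\pi_0^HX\neq0$. Since $p$ annihilates $X$, the spectrum $X/p$ is nonzero, and (1) fails. \qed

\section{The kernel and the group classifications}\label{sec:classification}

\subsection{Proof of Theorem~\ref{thm:C}}

Let $G$ be finite and let $V$ be separating. Then $\cI$ consists of all subgroups, and each $\cF_i=\cI_i$ is a family. Let $\mathcal L$ be the localizing subcategory generated by the spheres $S^{nV}$, $n\in\Z$. It is closed under smash products and contains every $Z_i$ and $DZ_i$.

\begin{lem}\label{lem:universal}
The spectra $E\cF_{i+}$ and $\widetilde E\cF_i$ lie in $\mathcal L$ for $0\leq i\leq\ell+1$.
\end{lem}

\begin{proof}
The family $\cF_{\ell+1}$ is empty, so assume that $i\leq\ell$. Let $Q$ be the cofiber of the evaluation map $DZ_i\wedge Z_i\to S^0$, and put
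\[
Q_\infty=\operatorname{colim}\bigl(S^0\to Q\to Q^{\wedge2}\to\cdots\bigr)\in\mathcal L.
\]
Evaluation becomes a split epimorphism after smashing with $Z_i$. Hence $Z_i\to Z_i\wedge Q$ is null, and $Z_i\wedge Q_\infty\simeq0$.

For $K\in\cF_i$, Proposition~\ref{prop:Z}(2) and the thick subcategory theorem give $\Phi^KQ_\infty\simeq0$. For $K\notin\cF_i$, we have $Z_i^K=*$, so $S^0\to\Phi^KQ_\infty$ is an equivalence. It follows that both maps
\[
\widetilde E\cF_i\longrightarrow\widetilde E\cF_i\wedge Q_\infty\longleftarrow Q_\infty
\]
are equivalences. The assertion for $E\cF_{i+}$ follows from its defining cofiber sequence.
\end{proof}

The subgroups in $\cF_i\setminus\cF_{i+1}$ are maximal in $\cF_i$. Isotropy separation \cite[Chapter~V]{LMS} therefore gives, for every $G$-spectrum $X'$, an equivalence
\begin{equation}\label{eq:layers}
\bigl(E\cF_{i+}\wedge\widetilde E\cF_{i+1}\wedge X'\bigr)^G
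\simeq\bigvee_{(H),\ |V^H|=d_i}(\Phi^HX')_{hW_GH}.
\end{equation}
These are the layers of a finite filtration of $(X')^G$. Taking $X'=\Sigma^{nV}X$ proves the ``if'' direction of (1).

Conversely, suppose that all the groups $\pi^G_{m+nV}X$ vanish. Then
\begin{equation}\label{eq:orthogonal}
(Y\wedge X)^G\simeq0\qquad\text{for every }Y\in\mathcal L,
\end{equation}
because the spectra $Y$ with this property form a localizing subcategory. By Lemma~\ref{lem:universal}, the left side of \eqref{eq:layers} vanishes for $X'=\Sigma^{nV}X$. This proves the ``only if'' direction. The assertion about $\pi_\star^G$ follows by applying the result to every $\Sigma^\alpha X$.

For (2), choose $i$ with $|V^H|=d_i$, and put $W=W_GH$. Apply \eqref{eq:layers} and \eqref{eq:orthogonal} with $X'=DZ_i\wedge X$. Since $Z_i^H$ is a finite free $W$-complex, the norm map gives
\[
\map_W(Z_i^H,\Phi^HX)\simeq\bigl(DZ_i^H\wedge\Phi^HX\bigr)_{hW}\simeq0.
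\]
Proposition~\ref{prop:free} now implies that $\map_W(W_+/p,\Phi^HX)\simeq0$. Thus $\Phi^HX/p\simeq0$.

For (3), suppose that the indicated groups vanish, and let $K\leq G$. Choose $H$ maximal among the subgroups containing $K$ with $p$-power index. Then $|W_GH|$ is prime to $p$, and $W_HK$ is a $p$-group. Part (2), applied to the $H$-spectrum $X/p$, shows that $\Phi^K(X/p)\simeq0$. Since $K$ is arbitrary, $X/p\simeq0$. The converse is immediate. \qed

\subsection{An obstruction from Weyl groups}

A \emph{sign module} for a finite group $W$ over a field $k$ is a one-dimensional module on which every element acts by $\pm1$.

\begin{lem}\label{lem:obstruction}
Let $G$ be a compact Lie group, and let $H\leq G$ have finite Weyl group $W$. If $G$ is $p$-cellular, every simple $\F_pW$-module is a sign module. If $G$ is cellular, every simple $\Q W$-module is a sign module.
\end{lem}

\begin{proof}
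Let $k$ be $\F_p$ or $\Q$. Suppose that some simple $kW$-module is not a sign module, and let $J$ be its injective hull. Let $X$ be the image of the Eilenberg--Mac Lane spectrum $HJ$ under the right adjoint of
\[
\Phi^H\colon\Sp^G\longrightarrow\Fun(BW,\Sp).
\]
For $\alpha\in RO(G)$, the $k$-homology of $\Phi^HS^\alpha$ is a sign module $\chi$ in degree $|\alpha^H|$. Therefore
\[
\pi_\alpha^GX\cong\operatorname{Ext}_{kW}^{-|\alpha^H|}(\chi,J)=0.
\]
However, $\Phi^H(G/H_+)\simeq W_+$, so $\pi_0^HX\cong J\neq0$. When $k=\F_p$, the spectrum $X$ is annihilated by $p$, and $X/p$ is nonzero as well.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:D}}

We begin with an elementary observation. Suppose that $N\triangleleft G$ and $G/N$ is a finite elementary abelian $2$-group. The $G$-set $G/N$ is then a product of unit spheres of sign representations. Thus $G/N_+$ is built from representation spheres, and
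\begin{equation}\label{eq:sign}
\pi_\star^GX=0\quad\Longrightarrow\quad\pi_\alpha^NX=0\text{ for all }\alpha\in RO(G).
\end{equation}

For (1), suppose that $G$ is $p$-cellular. By Lemma~\ref{lem:obstruction} with $H=e$, every simple $\F_pG$-module is a sign module. The common kernel $P$ of the simple modules acts unipotently on $\F_pG$, so it is a normal $p$-subgroup. The quotient $G/P$ embeds in a product of copies of $\{\pm1\}\leq\F_p^\times$. This gives the stated condition.

Conversely, assume that condition, and suppose that $\pi_\star^G(X/p)=0$. Let $K\leq G$, and put $N=KP$. By \eqref{eq:sign}, all the groups $\pi^N_{m+n\rho_G}(X/p)$ vanish. The restriction of $\rho_G$ to $N$ is separating, and $W_NK$ is a $p$-group because $[N:K]$ is a power of $p$. Theorem~\ref{thm:C}(2) gives $\Phi^K(X/p)\simeq0$. Hence $X/p\simeq0$.

For (2), one direction is Theorem~\ref{thm:A}. Suppose that $G$ is $2$-cellular. By Lemma~\ref{lem:obstruction} and the argument for (1), every finite Weyl group in $G$ is a $2$-group. Taking $H$ to be the identity component $G_0$ shows that $\pi_0G$ is a $2$-group.

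If $G_0$ is not a torus, it surjects onto a compact connected simple Lie group $\overline G$ with trivial center. We claim that $\overline G$ has a subgroup $\overline H$ whose Weyl group is finite of order divisible by $3$. A maximal torus works unless $\overline G$ is $SO(3)$ or $SO(5)$. In those two cases, the subgroup of diagonal matrices has Weyl group $S_3$ or $S_5$.

Let $H\leq G_0$ be the preimage of $\overline H$. Then $W_{G_0}H\cong W_{\overline G}\overline H$ is a subgroup of finite index in $W_GH$. Thus $W_GH$ is finite and is not a $2$-group, a contradiction. Therefore $G$ is $2$-toral.

For (3), Lemma~\ref{lem:obstruction} shows that every irreducible rational representation of a cellular finite group is a sign representation. Such a group is an elementary abelian $2$-group. The converse follows from \eqref{eq:sign}. \qed

\section{Universal coefficients and coefficient-ring duality}\label{sec:applications}

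\begin{proof}[Proof of Theorem~\ref{thm:E}]
Every $R$-module is annihilated by a power of $p$. By Theorem~\ref{thm:B}, a map of $R$-modules is therefore an equivalence if it induces an isomorphism on $\pi^G_\gamma$ for all $\gamma\in\Z+\Z\rho$. The proofs of (1) and (2) below apply to either grading.

For (1), put $M_0=M$. Choose a wedge $F_s$ of modules $\Sigma^\alpha R$ and a map $F_s\to M_s$ that is surjective on $\pi_\star^G$. Let $M_{s+1}$ be its cofiber. Each map $M_s\to M_{s+1}$ is zero on $\pi_\star^G$, so
\[
\pi_\star^G\bigl(\operatorname{colim}_sM_s\bigr)=0.
\]
By the first paragraph, the colimit is zero. The fibers of $M\to M_s$ therefore form an exhaustive increasing filtration of $M$, starting at zero, with layers $F_s$.

The modules $\pi_\star^G(\Sigma^{-s}F_s)$ form a free resolution of $M_\star$. Applying $N\wedge_R-$ and $F_R(-,N)$ to the filtration gives the two spectral sequences. The first converges strongly because it comes from an exhaustive filtration that is bounded below. The second is the conditionally convergent spectral sequence of a tower with limit $F_R(M,N)$.

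For (2), a homogeneous basis of $M_\star$ defines a map $\bigvee\Sigma^\alpha R\to M$ that is an isomorphism on $\pi_\star^G$. This map is an equivalence by the first paragraph. The converse is immediate.

For (3), recall that for a divisible abelian group $A$, the $G$-spectrum $I_A^G$ represents $Y\mapsto\Hom(\pi_0^GY,A)$. The Anderson dual $I_\Z^G(R)$ is the fiber of
\[
F(R,I_\Q^G)\longrightarrow F(R,I^G_{\Q/\Z}).
\]
The first term vanishes because $R$ is torsion. Hence
\[
\pi_\gamma^G\bigl(\Sigma^\beta I_\Z^G(R)\bigr)\cong\Hom(R_{\beta-1-\gamma},\Q/\Z).
\]
Taking $\gamma=0$ identifies homotopy classes of left $R$-module maps $R\to\Sigma^\beta I_\Z^G(R)$ with homomorphisms $\epsilon\colon R_{\beta-1}\to\Q/\Z$. The map corresponding to $\epsilon$ induces \eqref{eq:pairing} on $\pi_\gamma^G$.

If this map is an equivalence, then \eqref{eq:pairing} is an isomorphism for every $\gamma$. Conversely, if \eqref{eq:pairing} is an isomorphism for all $\gamma\in\Z+\Z\rho$, the map is an equivalence by the first paragraph.
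\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:morita}]
By Morita theory \cite{SS}, right $\mathcal A$-modules are equivalent to the localizing subcategory of $\Sp^G$ generated by the spheres $S^{n\rho}$. The $p$-power torsion $G$-spectra form the localizing subcategory generated by the spectra $(G/H_+)/p$. By Theorem~\ref{thm:A}, the second subcategory is contained in the first. This proves (1).

For (2), let $\mathcal T$ be a thick subcategory as in the statement that is closed under $\Sigma^\rho$, and let $X\in\mathcal T$. Theorem~\ref{thm:A} gives $(X\wedge G/H_+)/p\in\mathcal T$ for every $H$. Since $X$ is compact and $p$-power torsion, some power $p^a$ annihilates it. Then $X\wedge G/H_+$ is a retract of $(X\wedge G/H_+)/p^a$, which lies in $\mathcal T$. Thus $\mathcal T$ is a tensor ideal. The converse is immediate.
\end{proof}

\begin{rmk}
Let $G$ be any finite group, with Sylow $p$-subgroup $P$, and let $M$ be an $H\underline\Z$-module. The homotopy Mackey functors of $M/p$ are cohomological and $p$-power torsion, so they vanish if their restrictions to $P$ do. Theorem~\ref{thm:B} therefore gives
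\[
M/p\simeq0\quad\Longleftrightarrow\quad\pi^P_{m+n\rho_P}(M/p)=0\text{ for all }m,n\in\Z.
\]
The Sylow detection arguments of \cite{KKLSX} use the diagram of all $p$-subgroups. To test whether a given map of $H\underline\Z$-modules is a $p$-adic equivalence, the single orbit $G/P$ is enough.
\end{rmk}

\end{document}
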